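\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
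\title[Squares plus $S$-units]{Squares plus $S$-units and a question of Corvaja-Zannier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that only $O(T^{0.587})$ integers up to $T$ are the sum of a rational square and a given number of $S$-units. This answers a question of Corvaja and Zannier. More generally, in a suitable family of ramified covers of a torus or of an abelian variety with complex multiplication, almost every member has no rational point above a given finitely generated subgroup.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Corvaja and Zannier \cite[Example~1.3]{CZ26} raise the following problem:

\begin{question}\label{q:CZ}
Let $S$ be a finite set of primes and let $a,b\in\Q^*$. Are there infinitely many integers $t$ such that $t+au+bv$ is not a square for any $S$-units $u$ and $v$?
\end{question}

The background is their theorem \cite[Theorem~1.1]{CZ26} that the values of a rational function on a finitely generated subgroup of a semiabelian variety omit infinitely many integers. It is deduced from the Mordell-Lang theorem \cite{Fal94,Voj96}. Question~\ref{q:CZ} concerns the values of $y^2-au-bv$, where $y$ runs through all of $\Q$, and that argument no longer applies. Corvaja and Zannier suggest that congruences might help when $u$ is a power of $2$ and $v$ is a power of $3$. For general $S$-units, the only approach they indicate is that of Bresciani \cite{Bre25}, which assumes strong conjectures on rational points. See \cite{CZ18} for what is known about such equations when $t$ is fixed. Our first result answers Question~\ref{q:CZ} affirmatively, for any number of units and with a power saving:

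\begin{theorem}\label{thm:main 1}
Let $S$ be a finite set of primes and let $g\in\Q[z_1^{\pm1},\ldots,z_r^{\pm1}]$. The number of integers $t$ with $|t|\leq T$ such that $t+g(u_1,\ldots,u_r)$ is the square of a rational number for some $S$-units $u_1,\ldots,u_r$ is $O_{S,g}(T^{0.587})$.
\end{theorem}

No bound is placed on the size of the units. The exponent cannot be less than $1/2$, and a well known conjecture on shifted primes would give $1/2+\epsilon$ (see Theorem~\ref{thm:precise 1}).

The equations $y^2=t+g(z)$ form a family of double covers of a torus, and our second result deals with general families. Let $F$ be a field, let $V$ be a geometrically irreducible $F$-scheme of dimension $n$, and let $V\to\A^n_F$ be a finite morphism. In the terminology of \cite{GTZ07}, it is \emph{non-exceptional} if $V\times_{\A^n}V$ has a geometrically irreducible component of dimension $n$ other than the diagonal. For instance, a separable double cover is non-exceptional, while an isomorphism is not.

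Let $G$ be a semiabelian variety over a number field $k$. We call a finite morphism $\rho\colon X\to\A^n\times G$ an \emph{admissible family} if, for every point $z$ of the scheme $G$, the fibre $X_z$ is geometrically irreducible of dimension $n$ and $X_z\to\A^n_{k(z)}$ is non-exceptional. Each $t\in k^n$ gives a cover $X_t\to G$. We say that $G$ is \emph{of CM type} if its abelian quotient is geometrically isogenous to a product of abelian varieties with complex multiplication. This includes all tori. We write $\|\cdot\|$ for the maximum norm on a lattice with respect to a fixed $\Z$-basis.

\begin{theorem}\label{thm:main 2}
Let $G$ be a semiabelian variety of CM type over a number field $k$. There is $\delta>0$, depending only on $G$ and $k$, with the following property. Let $X\to\A^n\times G$ be an admissible family, let $\Gamma\subset G(k)$ be a finitely generated subgroup, and put
$$\cE=\{t\in k^n:\ \text{some point of $X_t(k)$ lies above $\Gamma$}\}.$$
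\begin{itemize}
\item[(i)] We have $\#\{t\in\cE\cap\cO_k^n:\ \|t\|\leq T\}\ll T^{n[k:\Q]-\delta}$.
\item[(ii)] If $G$ is a torus, then also $\#\{t\in\cE\cap\Z^n:\ \|t\|\leq T\}\ll T^{n-\delta}$.
\end{itemize}
\end{theorem}

Hilbert irreducibility for algebraic groups \cite{Zan10,CDJLZ22} treats one ramified cover and finds many points of $\Gamma$ that do not lift. Here the cover varies, and for almost every cover no point of $\Gamma$ lifts. We record two special cases. The first extends the answer to Question~\ref{q:CZ} to number fields and to higher degrees.

\begin{corollary}\label{cor:polynomial}
Let $f\in k[z_1^{\pm1},\ldots,z_r^{\pm1}][y]$ have degree at least $2$ in $y$, with a monomial as its leading coefficient. Let $\Gamma\subset(k^*)^r$ be a finitely generated subgroup. Then for some $\delta>0$, the set $f(k\times\Gamma)$ contains only $O(T^{1-\delta})$ rational integers of absolute value at most $T$.
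\end{corollary}

\begin{corollary}\label{cor:abelian}
Let $A/k$ be an abelian variety of CM type, let $M$ be an ample line bundle on $A$, and let $s_1,\ldots,s_n$ be a basis of $H^0(A,M^{\otimes2})$. Then for some $\delta>0$, the double cover
$$X_t:\ y^2=t_1s_1+\cdots+t_ns_n$$
of $A$ has no $k$-point for all but $O(T^{n[k:\Q]-\delta})$ of the $t\in\cO_k^n$ with $\|t\|\leq T$.
\end{corollary}

When $\dim A\geq2$, the general $X_t$ in Corollary~\ref{cor:abelian} is of general type and its irregularity equals its dimension, so that Faltings' theorem \cite{Fal94} gives no information about $X_t(k)$. The corollary verifies the prediction of Bombieri and Lang over $k$ for a set of these varieties of density one. We do not prove anything about a prescribed member of a family. In particular, we do not decide whether $y^2=2^a+3^b+1$ has finitely many solutions. Without complex multiplication we can only treat elliptic curves and groups of rank one (Remark~\ref{rem:rank one}).

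In both proofs we divide $\Gamma$ into $T^{o(1)}$ cosets, each of which has constant reduction modulo a large set of primes, and then sieve the values of $t$ belonging to one coset. Sets of primes for which the numbers $p-1$ have a small common multiple go back to Erd\H{o}s \cite{Erd35}; see also \cite{EPS91}. They were applied to sums of $S$-units, without the square, by \'Ad\'am, Hajdu, and Luca \cite{AHL09}. Primes with smooth group orders also underlie Poonen's heuristic \cite{Poo06} for Scharaschkin's Mordell-Weil sieve. Supersingular primes of CM elliptic curves serve a similar purpose in the work of Ekstrom, Pomerance, and Thakur \cite{EPT12} on elliptic Carmichael numbers. The use of the large sieve for a single thin set is due to Cohen; see \cite[Chapter~13]{Ser97}.

\section{Proof of Theorem~\ref{thm:main 2}}\label{sec:general}

In this section $G$, $\rho$, and $\Gamma$ are as in Theorem~\ref{thm:main 2}. We write $G$ additively and denote its abelian quotient by $A$. Choose a positive integer $N$ such that the following hold over $R=\cO_k[1/N]$:
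\begin{itemize}
\item $G$ extends to a group scheme $\cG$ which is an extension of an abelian scheme by a torus;
\item $\Gamma\subset\cG(R)$;
\item $\rho$ extends to a finite morphism $\cX\to\A^n_R\times_R\cG$.
\end{itemize}
We may replace $N$ by a multiple at any time. The residue field of a prime $\fp$ is denoted by $\F_\fp$. We first find many primes at which the exponent of $\cG(\F_\fp)$ is controlled by $p-1$ and $p+1$, whatever the dimension of $G$.

\begin{proposition}\label{prop:exponent}
There is a set $\cQ$ of rational primes not dividing $N$, having a positive natural density which depends only on $G$ and $k$, such that $(p^2-1)^2$ annihilates $\cG(\F_\fp)$ for all $p\in\cQ$ and all primes $\fp\mid p$ of $k$. If $G$ is a torus, $\cQ$ can be chosen to consist of primes that split completely in $k$.
\end{proposition}

\begin{proof}
Let $K/\Q$ be a finite Galois extension which contains $k$ and splits the toric part of $G$. If $G$ is a torus, take for $\cQ$ the large primes that split completely in $K$. Then $\cG(\F_\fp)$ is a power of $\F_p^*$.

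In general, enlarge $K$ so that it contains the cube roots of unity, so that $A[3]\subset A(K)$, and so that $A_K$ is isogenous to a product $\prod A_i$ in which $A_i$ has complex multiplication over $K$ by a CM field $E_i$ of degree $2\dim A_i$. We also require $K$ to contain all conjugates of the $E_i$. Let $\Phi_i$ be the CM type of $A_i$, regarded as a set of embeddings $E_i\to K$.

Let $\cQ$ consist of the large primes whose Frobenius class in $\mathrm{Gal}(K/\Q)$ is the class of complex conjugation. It has positive density by Chebotarev's theorem. Let $p\in\cQ$ and let $\fP\mid p$ be a prime of $K$. Then $\#\F_\fP=p^2$ and $p\equiv-1\pmod 3$.

The Frobenius endomorphism of $A_i$ modulo $\fP$ is given by an algebraic integer $\alpha_i\in E_i$, all of whose complex absolute values equal $p$. For a valuation $w$ of $E_i$ above $p$, let $H_w$ be the set of embeddings $E_i\to K$ through which $\fP$ induces $w$. The Shimura-Taniyama formula \cite[Lemme~5]{Tat69} states that
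$$\frac{w(\alpha_i)}{w(p^2)}=\frac{\#(\Phi_i\cap H_w)}{\#H_w}.$$
The set $H_w$ is an orbit of the decomposition group of $\fP$, and this group is generated by a complex conjugation. Since $E_i$ is a CM field, $H_w$ is a pair of conjugate embeddings, exactly one of which lies in $\Phi_i$. Thus $w(\alpha_i)=w(p)$. It follows that $\alpha_i/p$ is an algebraic integer whose absolute values are all $1$, so it is a root of unity.

Let $\Fr$ be the Frobenius endomorphism of $A$ modulo $\fP$. We have shown that $-\Fr/p$ is an automorphism of finite order of the $3$-adic Tate module. It is congruent to the identity modulo $3$, because $A[3]\subset A(K)$ and $-p\equiv1\pmod3$. The kernel of $\mathrm{GL}_h(\Z_3)\to\mathrm{GL}_h(\F_3)$ is torsion free for every $h$. Hence $\Fr=-p$, and $p+1$ annihilates the $\F_\fP$-points of the reduction of $A$. The $\F_\fP$-points of the toric part are annihilated by $p^2-1$. Therefore $(p+1)(p^2-1)$ annihilates $\cG(\F_\fP)$, which contains $\cG(\F_\fp)$ for the prime $\fp$ below $\fP$.
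\end{proof}

A positive integer is called \emph{$y$-smooth} if it has no prime factor greater than $y$. The next lemma is a variant of an argument of Erd\H{o}s \cite{Erd35}.

\begin{lemma}\label{lem:smooth}
Let $\cQ$ be a set of primes of natural density $\eta>0$. There is $\beta\in(0,1)$, depending only on $\eta$, such that for all large $x$,
$$\#\{p\in\cQ:\ p\leq x,\ \text{$p^2-1$ is $x^\beta$-smooth}\}\geq\frac{\eta x}{2\log x}.$$
\end{lemma}

\begin{proof}
Let $3/4\leq\beta<1$. If $p\leq x$ and $p^2-1$ is not $x^\beta$-smooth, then $p=a\ell\pm1$ for a prime $\ell>x^\beta$ and a positive integer $a\leq2x^{1-\beta}$. By the upper bound sieve \cite[Theorem~3.12]{HR74}, the number of primes $\ell\leq u$ for which $a\ell\pm1$ is prime is $O(au/(\varphi(a)\log^2u))$, with an absolute constant. We apply this with $u=2x/a\geq x^{3/4}$ and use $\sum_{a\leq w}1/\varphi(a)\ll1+\log w$. The number of such $p$ is then at most
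$$C(1-\beta)\frac{x}{\log x}+O\Bigl(\frac{x}{\log^2x}\Bigr)$$
with $C$ absolute. It suffices to choose $\beta$ so that $C(1-\beta)<\eta/2$.
\end{proof}

Admissibility enters only through the following lemma. Its last step is the second moment argument of Cameron and Cohen \cite{CC92} for derangements.

\begin{lemma}\label{lem:local}
After enlarging $N$, there is $c\in(0,1)$ such that for every prime $\fp\nmid N$ and every $s\in\cG(\F_\fp)$, the image of $\cX_s(\F_\fp)$ in $\F_\fp^n$ has at most $(1-c)(\#\F_\fp)^n$ elements.
\end{lemma}

\begin{proof}
Let $\cX^{(2)}$ be the fibre square of $\cX$ over $\A^n_R\times_R\cG$, and let $\Delta$ be its diagonal. For a point $z$ of $G$, choose a geometrically irreducible component $Y_z\neq\Delta_z$ of $\cX^{(2)}_z$ of dimension $n$. Let $\cZ$ be the closure of $z$ in $\cG$ and let $\cY$ be the closure of $Y_z$ in $\cX^{(2)}$. Geometric irreducibility and the dimension of fibres are constructible properties \cite[9.2.6 and 9.7.7]{EGA}. So there is a non-empty open set $U_z\subset\cZ$ such that for $s\in U_z$:
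\begin{equation}\label{eq:good}
\begin{gathered}
\text{$\cX_s$ and $\cY_s$ are geometrically irreducible of dimension $n$,}\\
\dim(\cY_s\cap\Delta_s)<n.
\end{gathered}
\end{equation}
By noetherian induction, finitely many of the sets $U_z$ cover $G$. The complement of their union in $\cG$ is constructible and does not meet the generic fibre, so its image in $\Spec R$ is finite. After enlarging $N$, every $s\in\cG$ satisfies \eqref{eq:good} for one of finitely many schemes $\cY$.

Now let $s\in\cG(\F_\fp)$ and $q=\#\F_\fp$. For $t\in\F_\fp^n$, let $\nu(t)$ be the number of points of $\cX_s(\F_\fp)$ above $t$. Since $\cX$ is finite over $\A^n_R\times_R\cG$, we have $\nu(t)\leq d$ for a constant $d$. The Lang-Weil estimates \cite{LW54} and \eqref{eq:good} give
$$\sum_t\nu(t)=q^n+O(q^{n-1/2}),$$
$$\sum_t\nu(t)(\nu(t)-1)\geq\#(\cY_s\setminus\Delta_s)(\F_\fp)=q^n+O(q^{n-1/2}).$$
The constants do not depend on $\fp$ or $s$, because all the schemes involved are fibres of finitely many morphisms of finite type. When $\nu(t)\geq1$ we have $\nu(t)-1\geq\nu(t)(\nu(t)-1)/d$. Consequently
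$$\#\{t:\nu(t)\geq1\}=\sum_t\nu(t)-\sum_{\nu(t)\geq1}(\nu(t)-1)\leq\Bigl(1-\frac1d\Bigr)q^n+O(q^{n-1/2}).$$
Enlarging $N$ again to remove small $q$, we may take $c=1/(2d)$.
\end{proof}

We use the large sieve in the following form \cite[Chapter~12]{Ser97}. Let $\cP$ be a set of primes and let $\cA\subset\Z^m\cap[-T,T]^m$. Suppose that $\cA$ meets at most $(1-c)p^m$ residue classes modulo each $p\in\cP$. Then
\begin{equation}\label{eq:large sieve}
\#\cA\ll_m T^m\Bigl(\sum_q\Bigl(\frac{c}{1-c}\Bigr)^{\omega(q)}\Bigr)^{-1},
\end{equation}
where $q\leq\sqrt T$ runs over the squarefree products of primes in $\cP$, and $\omega(q)$ is the number of prime factors of $q$.

\begin{proof}[Proof of Theorem~\ref{thm:main 2}]
Put $\Lambda=\cO_k^n$ in case (i) and $\Lambda=\Z^n$ in case (ii), and let $m$ be the rank of $\Lambda$. Take $N$ and $c$ from Lemma~\ref{lem:local}. Take $\cQ$ from Proposition~\ref{prop:exponent}, consisting of completely split primes in case (ii). For each $p\in\cQ$ fix a prime $\fp\mid p$ of $k$. In both cases the homomorphism $\Lambda/p\Lambda\to\F_\fp^n$ is surjective.

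Let $\beta$ be given by Lemma~\ref{lem:smooth}. For large $T$, put
\begin{equation}\label{eq:parameters}
y=\frac{\log T}{\log\log T},\qquad x=y^{1/\beta}.
\end{equation}
Let $\cP$ be the set of $p\in\cQ$ with $p\leq x$ for which $p^2-1$ is $y$-smooth, so that $\#\cP=x^{1+o(1)}$. Put
$$L=\prod_{\ell\leq y}\ell^{\lfloor4\log x/\log\ell\rfloor},$$
the product being over primes. For $p\in\cP$, the integer $(p^2-1)^2$ is $y$-smooth and less than $x^4$, so it divides $L$. By Chebyshev's bound, $\log L\leq4\pi(y)\log x\ll y$. Hence $L=T^{o(1)}$, and since $\Gamma$ is finitely generated,
\begin{equation}\label{eq:cosets}
\#(\Gamma/L\Gamma)=T^{o(1)}.
\end{equation}

Fix a coset $C$ of $L\Gamma$ in $\Gamma$. Let $\cA_C$ be the set of $t\in\Lambda$ with $\|t\|\leq T$ such that some point of $X_t(k)$ lies above $C$. Let $p\in\cP$. By Proposition~\ref{prop:exponent}, all elements of $C$ have the same reduction $s\in\cG(\F_\fp)$. A point of $X(k)$ above $(t,\gamma)\in\Lambda\times C$ extends to a point of $\cX(R)$, since a finite morphism is proper. Therefore every $t\in\cA_C$ reduces modulo $\fp$ into the image of $\cX_s(\F_\fp)$. By Lemma~\ref{lem:local}, $\cA_C$ meets at most $(1-c)p^m$ classes of $\Lambda/p\Lambda$.

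Let $j=\lfloor\log T/(2\log x)\rfloor$. Then $j=x^{\beta+o(1)}$, so $j\leq\#\cP$ for large $T$. Every product of $j$ distinct primes of $\cP$ is at most $x^j\leq\sqrt T$. The sum in \eqref{eq:large sieve} is thus at least
$$c^j\binom{\#\cP}{j}\geq\Bigl(\frac{c\,\#\cP}{j}\Bigr)^j=x^{(1-\beta+o(1))j}=T^{(1-\beta)/2+o(1)}.$$
So $\#\cA_C\leq T^{m-(1-\beta)/2+o(1)}$, uniformly in $C$. We sum over $C$ using \eqref{eq:cosets} and obtain the required bound with $\delta=(1-\beta)/3$. When $G$ is a torus, we take the smaller of the values of $\delta$ found in the two cases.
\end{proof}

The two corollaries follow from the next two examples.

\begin{example}\label{eg:polynomial}
Let $f$ be as in Corollary~\ref{cor:polynomial}, of degree $d$ in $y$. Enlarging $k$ can only enlarge $f(k\times\Gamma)$, so we may assume that $k$ contains a $d$-th root of unity $\zeta\neq1$. The scheme $X$ defined by $t=f(y,z)$ is finite over $\A^1\times\Gm^r$, because the leading coefficient of $f$ is a unit. Every fibre $X_z$ is an affine line. The projective closure of the plane curve $f(y,z)=f(y',z)$ over $k(z)$ has the smooth rational point $[\zeta:1:0]$. The component through this point is geometrically irreducible and is not the diagonal. So the family is admissible, and Theorem~\ref{thm:main 2}(ii) gives Corollary~\ref{cor:polynomial}.
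\end{example}

\begin{example}\label{eg:abelian}
In Corollary~\ref{cor:abelian}, let $X$ be defined by $y^2=\sum t_is_i$ in the product of $\A^n$ and the total space of $M$. It is finite over $\A^n\times A$. The square of an ample line bundle on an abelian variety has no base points. Hence every $X_z$ has an equation $y^2=\lambda(t)$, where $\lambda$ is a non-zero linear form. This is geometrically irreducible, and so is the component $y'=-y$ of its fibre square. We apply Theorem~\ref{thm:main 2}(i) to $\Gamma=A(k)$, which is finitely generated by the Mordell-Weil theorem.
\end{example}

It would not be enough to impose the conditions of admissibility at the generic point of $G$. They hold there for $y^2=(z-1)t+1$ over $\Gm$, but every member of this family has a rational point above $z=1$.

\begin{remark}\label{rem:rank one}
Let $G$ be any elliptic curve over $k$ and let $\Gamma\subset G(k)$ have rank one. Then $\cE\cap\cO_k^n$ still has density zero for every admissible family. Indeed, write $\Gamma=\Z P\oplus\Gamma_{\mathrm{tor}}$ and let $L=h!$ with $h$ large. Every large integer is the order of $P$ modulo some prime of $k$ \cite{CH99}. So $L\Gamma$ reduces to zero modulo at least $\tau(L)-O(1)$ primes $\fp\nmid N$, where $\tau$ is the divisor function. Lemma~\ref{lem:local} does not use complex multiplication. Together with the Chinese remainder theorem, it bounds the upper density of $\cE\cap\cO_k^n$ by $O(L(1-c)^{\tau(L)})$. This tends to $0$ as $h\to\infty$, since $\tau(h!)\geq2^{\pi(h)}$.
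\end{remark}

\section{Proof of Theorem~\ref{thm:main 1}}\label{sec:squares}

From now on we work over $\Q$. Call $\beta\in(0,1)$ a \emph{smoothness exponent} if
$$\#\{p\leq x:\ \text{$p-1$ is $x^\beta$-smooth}\}=x^{1+o(1)}\qquad(x\to\infty).$$
Baker and Harman \cite[Theorem~1]{BH98} proved that for $\beta=0.2961$ the left side exceeds $x/(\log x)^{C}$ for some constant $C$ and all large $x$. Since $1/(2-0.2961)<0.587$, Theorem~\ref{thm:main 1} is a consequence of:

\begin{theorem}\label{thm:precise 1}
Let $\beta$ be a smoothness exponent and let $\epsilon>0$. Then the number of integers $t$ counted in Theorem~\ref{thm:main 1} is $O(T^{1/(2-\beta)+\epsilon})$.
\end{theorem}

It is conjectured, following Erd\H{o}s, that every $\beta\in(0,1)$ is a smoothness exponent. This would give $O(T^{1/2+\epsilon})$. In the other direction, if $g$ has integer coefficients then the choice $u_1=\cdots=u_r=1$ already yields $\gg T^{1/2}$ values of $t$.

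The large sieve would only lead to the exponent $(1+\beta)/2$. We replace it by a high moment form of Heath-Brown's square sieve \cite{HB84}, in which each prime may have its own shift.

\begin{proposition}\label{prop:square sieve}
There is an absolute constant $B$ with the following property. Let $\cP$ be a set of $P$ odd primes, all at most $x$, and let $c_p\in\F_p$ for $p\in\cP$. Let $T\geq1$, and let $\cA$ be the set of integers $t$ with $|t|\leq T$ such that $t+c_p$ is a square in $\F_p$, possibly zero, for all $p\in\cP$. Then for every integer $j$ with $1\leq j\leq P$,
$$\#\cA\leq B^j\Bigl(T\Bigl(\frac jP\Bigr)^j+x^j\log x\Bigr).$$
\end{proposition}

\begin{proof}
Let $\eta_p(t)=1$ if $t+c_p$ is a square in $\F_p$, and let $\eta_p(t)=-1$ otherwise. The function $\psi_p=\eta_p-1/p$ has mean zero modulo $p$, satisfies $|\psi_p|\leq2$, and is at least $2/3$ on $\cA$. Therefore
\begin{equation}\label{eq:moment}
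\Bigl(\frac{2P}{3}\Bigr)^{2j}\#\cA\leq\sum_{|t|\leq T}\Bigl(\sum_{p\in\cP}\psi_p(t)\Bigr)^{2j}
=\sum_{p_1,\ldots,p_{2j}\in\cP}\ \sum_{|t|\leq T}\psi_{p_1}(t)\cdots\psi_{p_{2j}}(t).
\end{equation}
Fix a tuple $(p_1,\ldots,p_{2j})$ and let $q\leq x^{2j}$ be the product of the distinct primes in it. Write $\psi_{p_1}\cdots\psi_{p_{2j}}=\prod_{p\mid q}\psi_p^{e_p}$, where $\sum e_p=2j$, and expand:
$$\prod_{p\mid q}\psi_p(t)^{e_p}=\sum_{d\mid q}\ \sum_{a\in(\Z/d\Z)^*}b(a/d)\,e^{2\pi iat/d}.$$

\textbf{Claim:} we have $|b(a/d)|\leq16^jd^{-1/2}$. The constant term vanishes if some $e_p$ equals $1$.

Proof of the Claim: since $\eta_p^2=1$, we can write $\psi_p^{e_p}=\lambda+\mu\eta_p$ with constants $|\lambda|,|\mu|\leq2^{e_p}$. The function $\eta_p$ is a translate of the sum of the Legendre symbol and the indicator function of $0$. A quadratic Gauss sum has absolute value $\sqrt p$, so every non-constant Fourier coefficient of $\psi_p^{e_p}$ has absolute value at most
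$$2^{e_p}\,\frac{\sqrt p+1}{p}\leq2^{e_p+1}p^{-1/2}.$$
Its constant coefficient has absolute value at most $2^{e_p}$, and is zero if $e_p=1$. By the Chinese remainder theorem, $b(a/d)$ is a product of one such coefficient for each $p\mid q$, the non-constant ones being those with $p\mid d$. As $d$ has at most $2j$ prime factors, the Claim follows.

For $d>1$, summing geometric series gives
$$\sum_{a=1}^{d-1}\Bigl|\sum_{|t|\leq T}e^{2\pi iat/d}\Bigr|\leq\sum_{1\leq a\leq d/2}\frac da\leq d(1+\log d).$$
The integer $q$ has at most $4^j$ divisors. So for each tuple, the terms with $d>1$ contribute at most $64^jx^j(1+2j\log x)$ to \eqref{eq:moment}.

The constant term contributes at most $3T\cdot16^j$, and it contributes only if the tuple involves at most $j$ distinct primes. The number of such tuples is at most $\binom Pj j^{2j}\leq(3jP)^j$. Hence
$$\Bigl(\frac{2P}{3}\Bigr)^{2j}\#\cA\leq3T(48jP)^j+P^{2j}\,64^jx^j(1+2j\log x).$$
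Dividing by $(2P/3)^{2j}$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise 1}]
For large $T$, define $y$ and $x$ by \eqref{eq:parameters}, using the present value of $\beta$. Let $\cP$ be the set of odd primes $p\leq x$ such that $p\notin S$, the coefficients of $g$ are $p$-integral, and $p-1$ is $y$-smooth. Then $P=\#\cP=x^{1+o(1)}$. For every $p\in\cP$, the number $p-1$ divides
$$L=\prod_{\ell\leq y}\ell^{\lfloor\log x/\log\ell\rfloor},$$
and $\log L\leq\pi(y)\log x\ll y$.

Let $U\subset\Q^*$ be the group of $S$-units and let $U^L$ be its subgroup of $L$-th powers. The group $(U/U^L)^r$ has at most $L^{r(\#S+1)}=T^{o(1)}$ elements. Fix one of them. By Fermat's little theorem, for each $p\in\cP$ the residue $c_p$ of $g(u_1,\ldots,u_r)$ modulo $p$ is the same for all $(u_1,\ldots,u_r)$ in this class. If $t+g(u_1,\ldots,u_r)$ is a rational square, then its square root is $p$-integral, so $t+c_p$ is a square in $\F_p$. Thus the integers $t$ with $|t|\leq T$ that arise from this class lie in a set $\cA$ as in Proposition~\ref{prop:square sieve}.

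Put $\theta=1/(2-\beta)$ and $j=\lfloor\theta\log T/\log x\rfloor$. Then $1\leq j\leq P$ for large $T$, and
$$x^j=T^{\theta+o(1)},\qquad B^j=T^{o(1)},\qquad \frac jP=x^{\beta-1+o(1)}.$$
Proposition~\ref{prop:square sieve} now gives
$$\#\cA\leq T^{1-\theta(1-\beta)+o(1)}+T^{\theta+o(1)}=T^{\theta+o(1)},$$
because $1-\theta(1-\beta)=\theta$. This bound does not depend on the residues $c_p$. Summing over the $T^{o(1)}$ classes completes the proof.
\end{proof}

\end{document}
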